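\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb,paralist,times}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\BB}{\mathbf{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Access Structures of Perfect Quantum Secret Sharing Schemes with Qubit Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarvepalli showed that bipartite graphs with an orthogonal biadjacency matrix give perfect quantum secret sharing schemes in which each player holds one qubit. Which access structures can be realized with such shares has since been settled for pure state schemes with at most seven players. In this paper we settle it for any number of players and for arbitrary encodings, pure or mixed, stabilizer or not. We show that an access structure has a perfect scheme with a one-qubit secret and one-qubit shares if and only if it comes from a Hermitian self-orthogonal linear code over $\F_4$. Pure state schemes correspond to self-dual codes. It follows that graph states, with some shares discarded in the mixed case, realize every access structure that qubit shares can realize. We also determine exactly which connected graphs give perfect schemes.
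\end{abstract}

\maketitle

\section{Introduction}

A quantum secret sharing (QSS) scheme \cite{hillery99,cleve99} divides a quantum state among players so that only prescribed sets of them can recover it. Every monotone access structure compatible with the no-cloning theorem has a perfect scheme if the shares may be large \cite{gottesman00}. The graph state protocols of Markham and Sanders \cite{markham08} use the smallest possible shares, one qubit per player, but they need not be perfect. Sarvepalli \cite{sarvepalli12} proved that they are perfect when the graph is bipartite with an orthogonal biadjacency matrix, and identified the resulting schemes with a class of Calderbank-Shor-Steane (CSS) codes. This leaves two questions. Which other graphs give perfect schemes? And can encodings outside the graph state formalism realize further access structures with shares of the same size?

For a given graph or stabilizer code, the status of each set of players can be computed by linear algebra \cite{javelle11,gheorghiu12,ganguly26}, and the general relation to error correction is understood \cite{marin12}. These results do not say which access structures occur. Matroids give partial answers. Representable identically self-dual matroids yield schemes on qudits \cite{sarvepalli10}, and a theorem of Mat\'u\v{s} \cite{matus12} attaches a matroid to any perfect scheme whose shares are no larger than the secret. The closest results that we know for unrestricted encodings are recent. Liu and Shao \cite{liu25} classified the pure state qubit schemes with at most seven players. Song and Cao \cite{song26} determined the share dimensions in which two particular seven-player access structures can be realized.

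The main contribution of this paper is to answer both questions. Theorem~\ref{th:main} shows that the access structures of perfect qubit schemes are exactly those of Hermitian self-orthogonal $\F_4$-linear codes, and that graph states realize all of them. Theorem~\ref{th:graph} replaces the sufficient condition of \cite{sarvepalli12} by a necessary and sufficient one, which applies to all connected graphs and can be checked in polynomial time.

It is easy to pass from a code to a scheme. The work lies in extracting a code from an arbitrary quantum channel. We do this by constructing observables that behave like cross ratios over $\F_4$, and using them to rule out the excluded minors for $\F_4$-representability \cite{geelen00}. Kalantari and Khazaei \cite{kalantari26} recently proved the classical counterpart, that ideal schemes on four symbols have $\F_4$-representable matroids. Their theorem can be applied to a stabilizer group, viewed as a code on four symbols. A general encoding comes with no such code, and we do not use their result.

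We consider only quantum secrets and exact schemes, and the players receive no classical shares in addition to their qubits.

\section{Background}

\subsection{Quantum secret sharing}

By a \emph{qubit scheme} we mean a quantum channel $\mc{E}$ from one qubit to $n$ qubits, where output $j$ goes to player $j$. A set of players is authorized if some channel on its shares returns the input state. The authorized sets form the access structure $\Gamma$, which we assume is nonempty. The scheme is \emph{perfect} if the state of every set outside $\Gamma$ is independent of the input, and \emph{pure} if $\mc{E}$ is an isometry. A player is essential if it belongs to a minimal authorized set, and $\Gamma$ is \emph{connected} if all players are essential. Inessential players can be dropped, or added by handing them a fixed state, so it suffices to classify connected access structures.

Let $E=\{0,1,\ldots,n\}$. The Choi state $\rho$ of the scheme is the state on $E$ obtained by applying $\mc{E}$ to half of a Bell pair whose other half is qubit $0$. Every state with $\rho_0=I/2$ arises from a channel in this way. We write $S(U)$ for the entropy of the marginal $\rho_U$ in bits, and $U+t$, $U-t$ for adding or removing one element.

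\begin{proposition}[Access conditions, \cite{imai05}]\label{prop:access}
A qubit scheme is perfect with access structure $\Gamma$ if and only if $S(T+0)-S(T)$ equals $-1$ for all $T\in\Gamma$ and $+1$ for all other sets of players $T$.
\end{proposition}

For a pure scheme this difference changes sign when $T$ is replaced by the complementary set of players. So in a pure perfect scheme, exactly one of two complementary sets is authorized.

\subsection{Review of graph states and quaternary codes}

Let $\ms{G}$ be a graph with adjacency matrix $A_{\ms{G}}$ over $\F_2$, and let $N_v$ be the set of neighbours of $v$. The graph state $\ket{\ms{G}}$ is stabilized by the operators $X_v\prod_{u\in N_v}Z_u$. The entropy of a set of its vertices is the rank of the block of $A_{\ms{G}}$ between that set and its complement \cite{hein04}. Every stabilizer state is equivalent to a graph state under local Clifford unitaries \cite{vandennest04}. For a vertex $i$ that is not isolated, the QQ scheme with dealer $i$ \cite{markham08,sarvepalli12} is the encoding
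\begin{equation}
a\ket{0}+b\ket{1}\mapsto a\ket{\ms{G}\setminus i}+b\prod_{u\in N_i}Z_u\ket{\ms{G}\setminus i}.
\end{equation}
Its Choi state is $\ket{\ms{G}}$.

Let $C\subseteq\F_4^E$ be a linear code, and let $C^\perp$ be its dual for the Hermitian product $\sum_jc_jd_j^2$. We call $C$ self-orthogonal if $C\subseteq C^\perp$ and self-dual if $C=C^\perp$. We associate to $C$ the access structure
\begin{equation}
\Gamma(C)=\{T\mid 0\in\supp(c)\subseteq T+0\mbox{ for some }c\in C\}.
\end{equation}

\begin{proposition}[Even codes, \cite{macwilliams78,calderbank98}]\label{prop:even}
A linear code over $\F_4$ is self-orthogonal if and only if all its words have even weight. In that case, identifying the three nonzero elements of $\F_4$ with the Pauli matrices and choosing suitable signs turns the code into a stabilizer group.
\end{proposition}

\subsection{Matroids}

We follow the terminology of \cite{oxley11}. For a matroid $M$ on $E$ with rank function $\rk$, the nullity of $U$ is $\nu(U)=|U|-\rk(U)$. A basis of $U$ is a maximal independent subset of $U$. The \emph{port} of $M$ consists of the sets of players $T$ with $\rk(T+0)=\rk(T)$. If a matrix over $\F_4$ represents $M$ and $C$ is its null space, then the port is $\Gamma(C)$, and $C$ has $4^{\nu(U)}$ words supported within $U$. The port of the dual matroid $M^*$ consists of the sets of players whose complements are not in the port of $M$.

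We need three known results. The first is the polymatroid form of a theorem of Brickell and Davenport \cite{brickell91}.

\begin{proposition}[Ideal polymatroids, {\cite[Theorem~2]{matus12}}]\label{prop:matus}
Let $\rk$ be a real valued, monotone, submodular function on the subsets of $E$ that is $0$ on the empty set and $1$ on singletons. Suppose that $\rk(T+0)-\rk(T)$ is $0$ for $T$ in a connected access structure and $1$ for all other sets of players. Then $\rk$ is the rank function of a matroid.
\end{proposition}

\begin{proposition}[Uniqueness, \cite{lehman64}]\label{prop:lehman}
A connected access structure is the port of at most one matroid on $E$.
\end{proposition}

\begin{proposition}[Excluded minors, \cite{geelen00}]\label{prop:ggk}
A matroid is representable over $\F_4$ if and only if it has no minor isomorphic to $U_{2,6}$, $U_{4,6}$, $P_6$, $F_7^-$, $(F_7^-)^*$, $P_8$ or $P_8''$.
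\end{proposition}

These seven matroids are described in the proof of Theorem~\ref{th:quaternary}.

\section{Qubit schemes for general access structures}

\subsection{The matroid of a scheme}

Fix a perfect qubit scheme with a connected access structure $\Gamma$. Operators on some of the qubits are extended by the identity to the others. Let $\mc{P}_U$ be the set of $4^{|U|}$ tensor products of $I,\sigma_1,\sigma_2,\sigma_3$ on $U$. We denote the normalized partial trace over $U$ by
\begin{equation}
\tau_U(O)=4^{-|U|}\sum_{\gamma\in\mc{P}_U}\gamma O\gamma .
\end{equation}
Projectors that sum to the identity are mutually orthogonal. Hence, for any projector $\Lambda$,
\begin{equation}\label{eq:orth}
\tau_U\Lambda=4^{-|U|}I\ \Longrightarrow\ \Lambda\gamma\Lambda=0\mbox{ for }I\neq\gamma\in\mc{P}_U .
\end{equation}

The first assertion of the next lemma follows \cite{matus12}; its use for mixed states appears in \cite{song26}.

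\begin{lemma}\label{lm:matroid}
The function $\rk(U)=(S(U)+|U|)/2$ is the rank function of a matroid $M$ with port $\Gamma$. Let $\Pi_U$ be the projector onto the support of $\rho_U$. Then $\rho_U=2^{-|U|}4^{\nu(U)}\Pi_U$, so that $\Pi_U=I$ for independent $U$ and
\begin{equation}\label{eq:marginal}
\tau_{Y\setminus U}\Pi_Y=4^{\nu(U)-\nu(Y)}\Pi_U\quad\mbox{for }U\subseteq Y.
\end{equation}
Moreover, the following hold.
\begin{compactenum}[(a)]
\item If $U\subseteq Y$ and $\nu(U)=\nu(Y)$, then $\Pi_U=\Pi_Y$.
\item If $F$ is a basis of $Y$, then the projectors $\Pi_{F+t}$ with $t\in Y\setminus F$ commute, and their product is $\Pi_Y$.
\end{compactenum}
\end{lemma}

\begin{proof}
The function $\rk$ is submodular by strong subadditivity, and monotone because adding a qubit lowers the entropy by at most one. By Proposition~\ref{prop:access}, $\rk(T+0)-\rk(T)$ is $0$ on $\Gamma$ and $1$ elsewhere. Singletons have rank at most one, and $\rk(\{0\})=1$. For a player $j$, choose $T\notin\Gamma$ with $T+j\in\Gamma$. Then $\rk(T+j)\geq\rk(T+0)=\rk(T)+1$, so $\rk(\{j\})=1$. Proposition~\ref{prop:matus} now gives $M$.

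Let $F$ be a basis of $U$ and $N=U\setminus F$. Since $S(F)=|F|$, the state $\rho_F$ is maximally mixed. If a system $W$ purifies $\rho_U$, then
\[
|F|=S(NW)\leq S(N)+S(W)\leq|N|+S(U)=|F|.
\]
So $\rho_{NW}=\rho_N\otimes\rho_W$. Its nonzero eigenvalues are those of $\rho_F$, which are all equal. The nonzero eigenvalues of $\rho_W$, and hence of $\rho_U$, are therefore all equal too. As $S(U)=|U|-2\nu(U)$, we obtain the formula for $\rho_U$ and Eq.~\eqref{eq:marginal}.

In case (a), Eq.~\eqref{eq:marginal} expresses $\Pi_U$ as an average of projectors, one of which is $\Pi_Y$. Projectors are extreme points of the set $0\leq O\leq I$, so the two are equal.

For (b), put $N=Y\setminus F$. By Eqs.~\eqref{eq:orth} and \eqref{eq:marginal}, the projectors $\gamma\Pi_Y\gamma$ with $\gamma\in\mc{P}_N$ are mutually orthogonal, and $\Pi_{F+t}$ is the sum of those with $\gamma\in\mc{P}_{N-t}$. Only $\gamma=I$ occurs in all of these sums.
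\end{proof}

\subsection{Bell bases}

Consider two qubits $e,f$. Let $\V$ be the real span of the singlet $\ket{\Psi^-}$ and the three vectors $(i\sigma_a\otimes I)\ket{\Psi^-}$. These four vectors form the magic basis \cite{hill97}. The inner product is real on $\V$, and $SU(2)\times SU(2)$ acts on $\V$ as $SO(4)$. In particular, each $\sigma_a\otimes\sigma_b$ is a real, symmetric, traceless matrix in this basis. We name a line of $\V$ by a unit vector $p$ on it and write $\Phi_p=\ket{p}\bra{p}$.

A \emph{Bell basis} is a set of four orthogonal lines of $\V$. A \emph{frame} is a set of three orthogonal axes in $\mathbb{R}^3$, and we identify a unit vector $x$ on an axis with the operator $x\cdot\sigma$. Any Bell basis $B$ is the image of the magic basis under local unitaries. It is therefore the joint eigenbasis of three operators $x_a\otimes y_a$, $a\in\mathbb{Z}_3$, where the $x_a$ form a frame on $e$ and the $y_a$ a frame on $f$. Up to signs and order, $B$ determines these operators: they are the traceless operators diagonal in $B$ with eigenvalues $\pm1$.

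Two lines are unbiased if $\ip{p}{r}^2=1/4$, and two Bell bases are unbiased if each line of one is unbiased to each line of the other. In the coordinates given by $B$, the lines unbiased to all of $B$ are the eight lines $(\pm1,\pm1,\pm1,\pm1)/2$. They contain exactly two Bell bases, distinguished by the parity of the number of minus signs, and these two are unbiased to each other. They are the eigenbases of the operators $x_{a+1}\otimes y_a$ and of the operators $x_{a-1}\otimes y_a$.

An ordered pair $(B,B')$ of unbiased Bell bases thus defines a cyclic order $x_a\to x_{a+1}$ of the frame on $e$, by the requirement that $B$ belong to $x_a\otimes y_a$ and $B'$ to $x_{a+1}\otimes y_a$. Fix once and for all an arbitrary cyclic order on every frame. Let $\chi(B,B')$ be $+1$ if the two orders agree and $-1$ otherwise. For pairwise unbiased $B_1,B_2,B_3$ we have
\begin{equation}\label{eq:chi}
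\chi(B_2,B_1)=\chi(B_1,B_3)=\chi(B_3,B_2)=-\chi(B_1,B_2).
\end{equation}

By a \emph{measurement} we mean a family of mutually orthogonal projectors with sum $I$, some of which may be zero. The next lemma is a form of Banica's theorem that the algebra of $2\times2$ matrices has only classical trace-preserving symmetries \cite{banica99}. We give a direct proof.

\begin{lemma}\label{lm:bell}
Let $\Lambda$ be a projector on $e$, $f$ and a finite dimensional system $W$, with $\tau_e\Lambda=\tau_f\Lambda=I/4$. Then $\Lambda=\sum_p\Phi_p\otimes Q_p$ for a unique measurement $\{Q_p\}$ on $W$ indexed by the lines of $\V$. Each $Q_p$ is a polynomial in the entries of $\Lambda$, viewed as a $4\times4$ matrix of operators on $W$.
\end{lemma}

\begin{proof}
By hypothesis $\Lambda=I/4+\sum_{a,b}\sigma_a\otimes\sigma_b\otimes u_{ab}$ with Hermitian $u_{ab}$. In the magic basis the entries of $\Lambda$ therefore satisfy
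\[
\Lambda_{ij}=\Lambda_{ji}=\Lambda_{ij}^\dagger,\quad
\sum_i\Lambda_{ii}=I,\quad
\sum_j\Lambda_{ij}\Lambda_{jk}=\Lambda_{ik}.
\]
These relations give $\sum_{i,j}\Lambda_{ij}^2=I$. Summing first over $i$ and then over $l$, they also give $\sum_{i,j,k,l}\Lambda_{kl}\Lambda_{ij}\Lambda_{il}\Lambda_{kj}=I$. So in the Hilbert-Schmidt norm
\[
\sum_{i,j,k,l}\|\Lambda_{ij}\Lambda_{kl}-\Lambda_{il}\Lambda_{kj}\|^2=2\tr I-2\tr I=0.
\]
Thus $\Lambda_{ij}\Lambda_{kl}$ is symmetric in all four indices, and the entries commute. On each joint eigenspace, $(\Lambda_{ij})$ is a real projector of trace one, that is, some $\Phi_p$. Conversely, in any decomposition of the stated form, the $Q_p$ must be the joint spectral projectors of the entries.
\end{proof}

We apply this lemma to the $U_{2,4}$ minors of $M$. Let $e,f,g,h$ be distinct elements outside a set $K$, and put $Y=K\cup\{e,f,g,h\}$. We call $(K|efgh)$ a \emph{quadruple} if $K$ together with any two of $e,f,g,h$ is a basis of $Y$. Write $\Pi=\Pi_Y$. For distinct $s,t\in\{e,f,g,h\}$, Lemma~\ref{lm:matroid} gives
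\begin{equation}\label{eq:quad}
\Pi_{Y-s}\Pi_{Y-t}=\Pi,\quad \tau_s\Pi_{Y-t}=\tfrac14I,\quad \tau_s\Pi=\tfrac14\Pi_{Y-s}.
\end{equation}
The four projectors $\Pi_{Y-t}-\Pi$ are then orthogonal to each other and to $\Pi$. Define
\begin{equation}\label{eq:lambda}
\begin{gathered}
\Lambda_1=\Pi_{Y-h},\qquad\Lambda_2=\Pi_{Y-g},\\
\Lambda_3=I-\sum_{t\in\{e,f,g,h\}}(\Pi_{Y-t}-\Pi).
\end{gathered}
\end{equation}
These are projectors with $\Lambda_i\Lambda_j=\Pi$ for $i\neq j$. By Eq.~\eqref{eq:quad}, $\tau_s\Lambda_3=I/4$ for each $s\in\{e,f,g,h\}$. Lemma~\ref{lm:bell} therefore applies to all three, and we write $\Lambda_i=\sum_p\Phi_p\otimes Q^i_p$.

\begin{lemma}\label{lm:three}
For each quadruple there is a measurement $\{R_\BB\}$, indexed by triples $\BB=(B_1,B_2,B_3)$ of pairwise unbiased Bell bases of $e,f$, with the following properties.
\begin{compactenum}[(a)]
\item It is determined by $e,f$ and $\Lambda_1,\Lambda_2,\Lambda_3$. Permuting the $\Lambda_i$ permutes the $B_i$ in the same way.
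\item Each $R_\BB$ acts only on $K$ and commutes with $\Pi$. Further, $Q^i_pR_\BB=0$ unless $p\in B_i$.
\item The sum of the $R_\BB$ with $p\in B_1$ is $4\tau_gQ^1_p$, and the sum of those with $p\in B_2$ is $4\tau_hQ^2_p$.
\end{compactenum}
\end{lemma}

\begin{proof}
The proof has four parts.

(i) \emph{Compression to the range of $\Pi$.} Since $\tau_{\{e,f\}}\Pi=I/16$, Eq.~\eqref{eq:orth} gives $\Pi\gamma\Pi=\frac14\tr(\gamma)\Pi$ for every $4\times4$ matrix $\gamma$ acting on $e,f$. Put $q^i_p=4\Pi Q^i_p\Pi$. From $\Pi=\Lambda_i\Pi$ we get $Q^i_p\Pi=\Phi_pQ^i_p\Pi$, and hence
\begin{equation}\label{eq:compress}
\Pi\gamma Q^i_p\Pi=(Q^i_p\Pi)^\dagger\gamma(Q^i_p\Pi)=\tfrac14\bra{p}\gamma\ket{p}\,q^i_p .
\end{equation}
Multiply on the left by $\gamma$ and sum over $\gamma\in\mc{P}_{\{e,f\}}$. As $\sum_\gamma\gamma\Pi\gamma=I$ and $\sum_\gamma\bra{p}\gamma\ket{p}\gamma=4\Phi_p$, this gives
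\begin{equation}\label{eq:Qq}
Q^i_p\Pi=\Phi_p\,q^i_p .
\end{equation}
It follows that $4\Pi Q^i_pQ^i_r\Pi=\ip{p}{r}^2q^i_pq^i_r$. So each $q^i_p$ is a projector, and
\begin{equation}\label{eq:same}
q^i_pq^i_r=0\quad\mbox{unless $p,r$ are equal or orthogonal lines.}
\end{equation}
Summing Eq.~\eqref{eq:compress} over $p$, with $\gamma=\Phi_l$ for any line $l$ or with $\gamma=I$, gives
\begin{equation}\label{eq:resolve}
\sum_p\ip{p}{l}^2q^i_p=\Pi,\qquad\sum_pq^i_p=4\Pi .
\end{equation}
Since $Q^i_p$ commutes with $\Lambda_i$, the operator $(I-\Pi)Q^i_p\Pi=(\Phi_p-I/4)q^i_p$ maps into the range of $\Lambda_i-\Pi$. These ranges are orthogonal for different $i$. For $i\neq j$ we therefore have
\begin{equation}\label{eq:unbiased}
\begin{split}
0&=q^i_p(\Phi_p-I/4)(\Phi_r-I/4)q^j_r\\
&=\tfrac14\left(\ip{p}{r}^2-\tfrac14\right)q^i_pq^j_r .
\end{split}
\end{equation}

(ii) \emph{The $q^i_p$ commute.} Let $\{i,j,k\}=\{1,2,3\}$. If $p,r$ are not unbiased, then $q^i_pq^j_r=0=q^j_rq^i_p$. Otherwise choose signs so that $\ip{p}{r}=1/2$, and let $l=p-r$. The lines $p,r,l$ lie in a plane at angles of $60^\circ$, and any two determine the third in this way. Put $a=q^i_p$, $b=q^j_r$, $c=q^k_l$. By Eq.~\eqref{eq:resolve},
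\[
ab=\sum_m\ip{m}{l}^2\,a\,q^k_m\,b .
\]
In a nonzero term, Eq.~\eqref{eq:unbiased} forces both $\ip{m}{p}$ and $\ip{m}{r}$ to be $\pm1/2$. Then $\ip{m}{l}=\pm1$, so $m$ is the line $l$. Hence $ab=acb$, and the same holds for every ordering of $a,b,c$.

Now $ab=(ac)b=abcb$, so $ab(I-c)ba=0$. Thus $ab(I-c)=0$, that is, $ab=abc=ac$. By symmetry, a product of two of $a,b,c$ depends only on its first factor. Taking adjoints, it also depends only on its second factor. In particular $ab=ac=bc=ba$.

This shows that projectors with different superscripts commute. Also $q^i_p=\frac14\sum_rq^i_pq^j_r$, and each nonzero term equals some $q^j_rq^k_l$. So $q^i_p$ commutes with every $q^i_{p'}$ as well.

On a joint eigenspace within the range of $\Pi$, let $B_i$ be the set of lines $p$ with $q^i_p=1$. By Eqs.~\eqref{eq:same}--\eqref{eq:unbiased}, the $B_i$ are pairwise unbiased Bell bases. Let $z_\BB$ be the projector onto this eigenspace, and set
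\[
R_\BB=\sum_{\gamma\in\mc{P}_{\{e,f\}}}\gamma z_\BB\gamma .
\]
This is a measurement that satisfies (a), acts trivially on $e,f$, and has $R_\BB\Pi=\Pi R_\BB=z_\BB$. By Eq.~\eqref{eq:Qq},
\begin{equation}\label{eq:Qz}
Q^i_pz_\BB=\begin{cases}\Phi_pz_\BB&\mbox{if }p\in B_i,\\0&\mbox{otherwise.}\end{cases}
\end{equation}

(iii) \emph{The measurement acts trivially on $g$ and $h$.} We treat $h$; for $g$, exchange the indices $1$ and $2$. Let $\sigma$ be one of the three Pauli matrices on $h$. Let $\BB\neq\BB'$, and take vectors $\xi,\xi'$ in the ranges of $z_\BB,z_{\BB'}$. It suffices to show that $\varphi(\gamma)=\bra{\xi}\gamma\sigma\ket{\xi'}$ vanishes for all operators $\gamma$ on $e,f$. For then $R_\BB\sigma R_{\BB'}=0$, so $\sigma$ commutes with the measurement.

As $\Lambda_1$ acts trivially on $h$, we have $\gamma\sigma=\sum_pQ^1_p\gamma\sigma Q^1_p$. By Eq.~\eqref{eq:Qz},
\[
\varphi(\gamma)=\sum_{p\in B_1\cap B_1'}c_p\bra{p}\gamma\ket{p},\qquad c_p=\varphi(\Phi_p).
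\]
On the other hand, $\Lambda_2\sigma\Lambda_2=0$ by Eq.~\eqref{eq:orth}. In particular $\sum_pc_p=\varphi(I)=0$. For $r\in B_2$ and $r'\in B_2'$, the vectors $\Phi_r\xi=Q^2_r\xi$ and $\Phi_{r'}\xi'=Q^2_{r'}\xi'$ lie in the range of $\Lambda_2$. Hence
\begin{equation}\label{eq:phi}
0=\varphi(\Phi_r\Phi_{r'})=\ip{r}{r'}\sum_{p\in B_1\cap B_1'}c_p\ip{p}{r}\ip{p}{r'}.
\end{equation}

If $B_1=B_1'$, then $B_2'=B_3$, so no $\ip{r}{r'}$ is zero. All matrix elements of $\sum_pc_p\Phi_p$ between the bases $B_2$ and $B_2'$ then vanish, and $\varphi=0$.

Suppose that $B_1\neq B_1'$ and $\varphi\neq0$. Distinct Bell bases share at most two lines, so $B_1\cap B_1'=\{p_1,p_2\}$ and $c_{p_1}=-c_{p_2}\neq0$. Since $\sum_{r\in B_2}\ip{p_1}{r}\ip{r}{p_2}=0$, the terms of this sum take both values $\pm1/4$, and likewise for $B_2'$. We can thus choose
\[
r=(p_1+p_2)/2+w,\qquad r'=(p_1-p_2)/2+w',
\]
with $w,w'$ nonzero vectors in the plane orthogonal to $p_1,p_2$. Equation~\eqref{eq:phi} gives $\ip{r}{r'}=0$, so $w\perp w'$. The other two lines of $B_1$ are the lines of this plane at $45^\circ$ to $w$, and those of $B_1'$ are the lines at $45^\circ$ to $w'$. These are the same lines, contrary to $B_1\neq B_1'$.

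(iv) \emph{Properties (b) and (c).} We now know that $R_\BB$ acts only on $K$. For $p\notin B_i$, Eq.~\eqref{eq:Qz} says that $Q^i_pR_\BB\Pi=0$. Applying $\tau_{\{e,f\}}$ completes (b). Multiplying $\tau_g\Lambda_1=I/4$ by $R_\BB$ then gives
\[
\sum_{p\in B_1}\Phi_p\otimes(\tau_gQ^1_p)R_\BB=R_\BB/4 .
\]
So $(4\tau_gQ^1_p)R_\BB$ is $R_\BB$ for $p\in B_1$, and by (b) it is zero otherwise. Summing over $\BB$ proves (c) for $B_1$. The proof for $B_2$ is the same.
\end{proof}

\subsection{Representability over $\F_4$}

By Lemma~\ref{lm:three}(c), the projector for the outcome $B_1=B$ is $\prod_{p\in B}4\tau_gQ^1_p$. It is computed from $\Pi_{K\cup\{e,f,g\}}$ alone and does not depend on $h$. We denote this observable, whose values are Bell bases of $e,f$, by $\beta^g_{ef}$. In the same notation, the outcome $B_2$ is $\beta^h_{ef}$. Define
\begin{equation}
\Omega(K|efgh)=\sum_\BB\chi(B_1,B_2)R_\BB=\chi(\beta^g_{ef},\beta^h_{ef}).
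\end{equation}
This operator squares to the identity, so it is not zero.

The cross ratio of four distinct points on a projective line over $\F_4$ also takes just two values. The next lemma shows that $\Omega$ obeys the same rules as that cross ratio.

\begin{lemma}\label{lm:rules}
The operators $\Omega$ have the following properties, where $h\neq h'$.
\begin{compactenum}[(a)]
\item $\Omega(K|efgh)$ changes sign when two of $f,g,h$ are exchanged.
\item Let $(K|efgh)$ and $(K|efgh')$ be quadruples. Their operators are equal if $K\cup\{h,h'\}$ is dependent, and opposite otherwise.
\item Let $(K+h'|efgh)$ and $(K+h|efgh')$ be quadruples. Their operators are equal if $K\cup\{e,f,g\}$ is dependent, and opposite otherwise.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) Exchanging $g$ and $h$ exchanges $B_1$ and $B_2$, so Eq.~\eqref{eq:chi} applies. It remains to exchange $f$ and $g$.

Expand $\Pi$ in Pauli operators on $e,f,g,h$, and let $\mc{A}$ be the algebra generated by the coefficients, which act on $K$. By Lemma~\ref{lm:bell}, the projectors of the six observables $\beta^t_{es}$, for distinct $s,t\in\{f,g,h\}$, lie in $\mc{A}$. By Lemma~\ref{lm:three}(b), they commute with $\mc{A}$. So they commute with each other, and we may restrict the space of $K$ to a joint eigenspace. There, each $\beta^t_{es}$ is a fixed Bell basis.

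Number the frames so that $\beta^g_{ef}$ belongs to $x_a\otimes y_a$ and $\beta^h_{ef}$ to $x_{a+1}\otimes y_a$. Let $\beta^f_{eg}$ belong to $x'_b\otimes w_b$, where the $w_b$ form a frame on $g$. Put $\Delta_t=4\Pi_{Y-t}-I$. By Lemma~\ref{lm:three}(b),
\[
\Delta_h=\sum_ax_a\otimes y_a\otimes u_a=\sum_bx'_b\otimes w_b\otimes u'_b,
\]
where the $u_a$ are unitaries on $K+g$ and the $u_b'$ are unitaries on $K+f$. The second expression shows that $u_a=\sum_bw_b\otimes\alpha_{ab}$ with $\alpha_{ab}$ acting on $K$. Comparing the coefficients of $y_a\otimes w_b$, we see that $\alpha_{ab}\neq0$ implies $x_a=\pm x'_b$. No $u_a$ is zero, so after renumbering the $w_b$,
\[
\Delta_h=\sum_ax_a\otimes y_a\otimes w_a\otimes\alpha_a
\]
with unitaries $\alpha_a$ on $K$. The same argument with $\beta^f_{eh}$ gives a frame $v_a$ on $h$ such that
\[
\Delta_g=\sum_ax_{a+1}\otimes y_a\otimes v_a\otimes\alpha'_a .
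\]
By Eq.~\eqref{eq:quad}, $\Pi_{Y-f}=4\tau_f(\Pi_{Y-h}\Pi_{Y-g})$, and therefore
\[
\Delta_f=\tau_f(\Delta_h\Delta_g)=\sum_ax_ax_{a+1}\otimes w_a\otimes v_a\otimes\alpha_a\alpha'_a .
\]
Since $x_ax_{a+1}=\pm ix_{a-1}$, the basis $\beta^h_{eg}$ belongs to $x_{a-1}\otimes w_a$, while $\beta^f_{eg}$ belongs to $x_a\otimes w_a$. Hence $\chi(\beta^f_{eg},\beta^h_{eg})=-\chi(\beta^g_{ef},\beta^h_{ef})$, as required.

(b) The two quadruples share the observable $\beta^g_{ef}$. If $K\cup\{h,h'\}$ is independent, then $(K|efhh')$ is also a quadruple. So $\beta^g_{ef}$, $\beta^h_{ef}$, $\beta^{h'}_{ef}$ commute and take pairwise unbiased values, and Eq.~\eqref{eq:chi} gives the change of sign.

If $K\cup\{h,h'\}$ is dependent, let $\Pi'=\Pi_{K\cup\{h,h'\}}$. By Lemma~\ref{lm:matroid}(a), it equals $\Pi_{K\cup\{e,h,h'\}}$. Apply Lemma~\ref{lm:matroid}(b) to the bases $K\cup\{e,h\}$ and $K\cup\{e,h'\}$ of $K\cup\{e,f,h,h'\}$. This gives
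\[
\Pi_{K\cup\{e,f,h\}}\Pi'=\Pi_{K\cup\{e,f,h'\}}\Pi',
\]
with commuting factors on each side. Let $\{Q_p\}$ and $\{Q'_p\}$ be the measurements that Lemma~\ref{lm:bell} assigns to the two left factors. They commute with $\Pi'$, and uniqueness on the range of $\Pi'$ gives $Q_p\Pi'=Q'_p\Pi'$. Now $Q_p$ acts trivially on $h'$, $Q'_p$ acts trivially on $h$, and $\tau_h\Pi'=\tau_{h'}\Pi'=I/4$. Applying $\tau_{\{h,h'\}}$ thus gives $\tau_hQ_p=\tau_{h'}Q'_p$. So $\beta^h_{ef}=\beta^{h'}_{ef}$, and the two operators are equal.

(c) The two quadruples have the same $Y$ and the same $\Lambda_2$. Their projectors $\Lambda_1$ are $\Pi_{Y-h}$ and $\Pi_{Y-h'}$. If $K\cup\{e,f,g\}$ is dependent, both equal $\Pi_{K\cup\{e,f,g\}}$ by Lemma~\ref{lm:matroid}(a). Then all three $\Lambda_i$ agree, and so do the operators by Lemma~\ref{lm:three}(a).

Otherwise Eq.~\eqref{eq:quad} holds for all distinct $s,t\in\{e,f,g,h,h'\}$. So $\Pi$ and the five projectors $\Pi_{Y-t}-\Pi$ are mutually orthogonal. Their normalized traces add up to $\frac1{16}+5\cdot\frac3{16}=1$, so their sum is $I$. By Eq.~\eqref{eq:lambda}, $\Lambda_3$ is $\Pi_{Y-h'}$ for the first quadruple and $\Pi_{Y-h}$ for the second. Passing from one to the other exchanges $\Lambda_1$ and $\Lambda_3$, and the sign changes by Lemma~\ref{lm:three}(a) and Eq.~\eqref{eq:chi}.
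\end{proof}

We now follow these signs around closed walks. Testing representability by consistency along closed walks is an idea that goes back to Tutte \cite{tutte58}.

\begin{theorem}\label{th:quaternary}
The matroid of a perfect qubit scheme with a connected access structure is representable over $\F_4$.
\end{theorem}

\begin{proof}
Any minor of $M$ is obtained by contracting an independent set $K_0$ and deleting some elements. A set is independent in the minor exactly when its union with $K_0$ is independent in $M$. Adding $K_0$ to $K$ therefore turns quadruples of the minor into quadruples of $M$, and Lemma~\ref{lm:rules} holds in every minor.

By rule (a), rules (b) and (c) may be applied in any of the last three positions of a quadruple. We call such an application a step. Above each step we write its \emph{test set}, the set whose independence makes the sign change. For each matroid of Proposition~\ref{prop:ggk} we give a walk showing that $\Omega=-\Omega$, which is impossible.

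(i) \emph{$U_{2,6}$.} Every pair in $\{1,\ldots,6\}$ is a basis. The walk
\[
(\emptyset|1234)\xrightarrow{45}(\emptyset|1235)\xrightarrow{56}(\emptyset|1236)\xrightarrow{46}(\emptyset|1234)
\]
changes the sign three times.

(ii) \emph{$P_6$.} The bases are all triples in $\{1,\ldots,6\}$ except $123$. The walk
\begin{align*}
(1|5624)&\xrightarrow{123}(1|5634)\xrightarrow{356}(4|5631)\\
&\xrightarrow{234}(4|5621)\xrightarrow{256}(1|5624)
\end{align*}
changes the sign three times.

(iii) \emph{$F_7^-$.} The bases are all triples in $\{a,b,c,1,2,3,4\}$ except $a12$, $a34$, $b13$, $b24$, $c14$, $c23$. The walk
\begin{align*}
(a|1bc3)&\xrightarrow{b13}(c|1ba3)\xrightarrow{c23}(c|1ba2)\\
&\xrightarrow{a12}(b|1ca2)\xrightarrow{b24}(b|1ca4)\\
&\xrightarrow{c14}(a|1cb4)\xrightarrow{a34}(a|1cb3)
\end{align*}
never changes the sign, but it exchanges $b$ and $c$. This contradicts rule (a).

(iv) \emph{$P_8$ and $P_8''$.} The matroid $P_8$ is represented over $\F_3$ by
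\[
\left[\begin{array}{rrrr|rrrr}
1&0&0&0&0&1&1&-1\\
0&1&0&0&1&0&1&1\\
0&0&1&0&1&1&0&1\\
0&0&0&1&-1&1&1&0
\end{array}\right].
\]
Label the columns $0,5,1,4,2,3,7,6$ from left to right. The dependent sets of size four are then $0246$, $1357$ and the eight translates of $0134$ modulo $8$:
\[
0134,\ 1245,\ 2356,\ 3467,\ 0457,\ 0156,\ 1267,\ 0237.
\]
The matroid $P_8''$ is obtained by declaring the two disjoint sets $0246$ and $1357$ to be bases \cite{geelen00}. In both matroids we have the walk
\begin{align*}
(12|0463)&\xrightarrow{0246}(23|0461)\xrightarrow{0134}(36|0421)\\
&\xrightarrow{3467}(36|0721)\xrightarrow{0237}(13|0726)\\
&\xrightarrow{1357}(13|0526)\xrightarrow{0156}(12|0536)\\
&\xrightarrow{1245}(12|0436).
\end{align*}
To see that these are quadruples, note that the only pairs that can complete $K$ to a dependent set are $45,67$ for $K=12$; $56,07$ for $K=23$; $25,47$ for $K=36$; and $04,57$ for $K=13$. The sign never changes in $P_8$, and it changes twice in $P_8''$. The walk exchanges $3$ and $6$, so in both cases it contradicts rule (a).

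(v) \emph{$U_{4,6}$ and $(F_7^-)^*$.} These are the duals of the matroids in (i) and (iii). In those two walks, $K$ together with any two of the four listed elements is a basis of the whole matroid. Replace each $K$ by the complement of $K\cup\{e,f,g,h\}$. This gives quadruples of the dual matroid. It interchanges steps of types (b) and (c), and replaces each test set by its complement. A test set has the size of a basis, so it is independent exactly when its complement is independent in the dual. All signs are therefore preserved, and the same contradictions arise.
\end{proof}

\subsection{Access structures and graph states}

\begin{theorem}\label{th:main}
For a connected access structure $\Gamma$ on $n$ players, the following are equivalent.
\begin{compactenum}[(a)]
\item $\Gamma$ is realized by a perfect qubit scheme.
\item $\Gamma=\Gamma(C)$ for a Hermitian self-orthogonal linear code $C\subseteq\F_4^{n+1}$.
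\item $\Gamma$ is obtained from a perfect graph state QQ scheme by discarding some (possibly none) of the shares.
\end{compactenum}
The equivalence remains true if the scheme in (a) is required to be pure, the code in (b) to be self-dual, and no shares are discarded in (c).
\end{theorem}

\begin{proof}
Discarding shares preserves perfectness, so (c) implies (a). We prove the other two implications in parts.

(i) \emph{From a scheme to a code.} By Theorem~\ref{th:quaternary}, some matrix over $\F_4$ represents $M$. Its null space $C$ has $\Gamma(C)=\Gamma$. We show that all weights in $C$ are even, by a parity argument of the kind used in \cite{huber17}.

Conjugation by the antiunitary spin flip on all qubits maps projectors to projectors, preserves products, and multiplies an element of $\mc{P}_E$ of weight $w$ by $(-1)^w$. Let $W$ be a circuit of $M$. Since $\tau_t\Pi_W=I/4$ for all $t\in W$, the operator $\Pi_W-I/4$ is a real combination of Pauli operators with support exactly $W$. If $|W|$ were odd, the spin flip would map $\Pi_W$ to $I/2-\Pi_W$, which is not a projector. So $|W|$ is even and $\Pi_W$ is invariant. By Lemma~\ref{lm:matroid}(a) and (b), $\Pi_E$ is a product of such projectors, so $\rho$ is invariant. Writing $\rho=2^{-|E|}\sum_\gamma a_\gamma\gamma$, we conclude that $a_\gamma=0$ whenever $\gamma$ has odd weight.

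For every $U\subseteq E$, Lemma~\ref{lm:matroid} gives
\[
\sum_{\supp(\gamma)\subseteq U}a_\gamma^2=2^{|U|}\tr\rho_U^2=4^{\nu(U)},
\]
which is the number of words of $C$ supported within $U$. By inclusion and exclusion, the number of words with support exactly $U$ is the sum of $a_\gamma^2$ over $\supp(\gamma)=U$. This is zero for odd $|U|$. By Proposition~\ref{prop:even}, $C$ is self-orthogonal. If the scheme is pure, then $S(E)=0$, so $\dim C=|E|/2$ and $C$ is self-dual.

(ii) \emph{From a code to a scheme.} Let $C$ be as in (b), and let $\rho$ be the normalized projector onto its stabilizer code. There are no words of weight one, so $\rho_0=I/2$ and $\rho$ is the Choi state of a channel. It is pure if $C$ is self-dual.

If $T\notin\Gamma(C)$, then every stabilizer element supported in $T+0$ acts trivially on $0$. So $\rho_{T+0}=\rho_0\otimes\rho_T$, and $T$ learns nothing. If $T\in\Gamma(C)$, take $c\in C$ with $0\in\supp(c)\subseteq T+0$. Two of its scalar multiples give stabilizer elements $X_0\overline{X}$ and $Z_0\overline{Z}$, where $\overline{X},\overline{Z}$ are anticommuting Pauli operators on $T$. A Clifford unitary on $T$ maps them to $X$ and $Z$ on one qubit. That qubit then forms a Bell pair with $0$, so it holds the secret. The scheme is thus perfect, with access structure $\Gamma(C)$.

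(iii) \emph{From a code to a graph.} The Hermitian form on $C^\perp/C$ is nondegenerate, so it has an orthonormal basis, represented by words $u_1,\ldots,u_m$. Append $m$ coordinates, extending the words of $C$ by zeros and $u_j$ by the $j$th unit vector. These words span a self-dual code $C'$. The words of $C'$ that vanish on the new coordinates are those of $C$, and $m=0$ if $C$ is self-dual. By (ii), $C'$ gives a pure perfect scheme, and discarding the $m$ new shares leaves the access structure $\Gamma(C)$. The Choi state of the pure scheme is a stabilizer state. Local Clifford unitaries turn it into a graph state without affecting the conditions of Proposition~\ref{prop:access}. This proves (c).
\end{proof}

\begin{corollary}\label{co:odd}
In a perfect qubit scheme, every minimal authorized set has odd size. In a pure perfect qubit scheme with a connected access structure, the number of players is odd.
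\end{corollary}

\begin{proof}
For a minimal authorized set $T$, the set $T+0$ is the support of a word of $C$. A self-dual code has even length.
\end{proof}

The access structure of a self-dual code is connected exactly when the code is not a direct sum. Up to equivalence, there is one such code in each of the lengths $2$, $6$ and $8$, none in length $4$, and two in length $10$ \cite{macwilliams78}. Lengths $6$ and $8$ give the two access structures found by Liu and Shao \cite{liu25}, those of the five-qubit code and the Steane code. Self-dual codes have been classified up to length $20$ \cite{harada11}. By Theorem~\ref{th:main}, those tables, with a choice of dealer coordinate, give all connected access structures of pure perfect qubit schemes with at most $20$ players.

\begin{remark}
Theorem~\ref{th:main} classifies access structures, and the schemes themselves need not be stabilizer schemes. Rains \cite{rains99} constructed nonadditive $((2m,4^{m-1},2))$ codes for all $m\geq3$. The normalized projector of such a code is the Choi state of a perfect scheme in which all $2m-1$ players are needed.
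\end{remark}

\begin{remark}
Corollary~\ref{co:odd} and the no-cloning condition are not sufficient for a scheme to exist. Take a connected matroid $N$ with at least two elements, and replace each element by two elements in series. In the resulting port, all minimal authorized sets have odd size and contain the dealer's partner. If $N$ is one of the seven excluded minors, this port has no perfect qubit scheme, by Proposition~\ref{prop:lehman} and Theorem~\ref{th:quaternary}.
\end{remark}

We next determine which graphs give perfect schemes. Equation~\eqref{eq:graph} below is Van den Nest's criterion for a graph state to be locally Clifford equivalent to the state of an $\F_4$-linear code \cite{vandennest05}; see also \cite{danielsen06}. What we add is that perfectness for a single dealer forces it.

\begin{theorem}\label{th:graph}
For a connected graph $\ms{G}$ with at least two vertices, the following are equivalent.
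\begin{compactenum}[(a)]
\item The QQ scheme of $\ms{G}$ is perfect for some dealer.
\item The QQ scheme of $\ms{G}$ is perfect for every dealer.
\item There is a diagonal matrix $D$ over $\F_2$ such that
\begin{equation}\label{eq:graph}
A_{\ms{G}}^2+A_{\ms{G}}+I=DA_{\ms{G}}+A_{\ms{G}}D .
\end{equation}
\end{compactenum}
\end{theorem}

\begin{proof}
(i) \emph{Meaning of the equation.} In binary form, the stabilizer of $\ket{\ms{G}}$ is the space $L$ of vectors $(x,A_{\ms{G}}x)$. The two elements of order three in $GL_2(\F_2)$ are $\left[\begin{smallmatrix}d&1\\1&d+1\end{smallmatrix}\right]$ with $d\in\F_2$. Choosing one for each qubit gives the map
\[
J_D(x,z)=(Dx+z,\ x+(D+I)z).
\]
Substituting $z=A_{\ms{G}}x$ shows that $J_DL=L$ if and only if Eq.~\eqref{eq:graph} holds.

(ii) \emph{Sufficiency.} The map $J_D$ preserves supports and permutes the three Pauli matrices cyclically on each qubit. If it preserves $L$, it can take the place of scalar multiplication in part (ii) of the proof of Theorem~\ref{th:main}, for any dealer. So (c) implies (b), which implies (a).

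(iii) \emph{All players are essential.} Assume (a). Let $E$ consist of the dealer and the essential players, and apply Lemma~\ref{lm:matroid} to the scheme with the other shares discarded. Exactly one of two complementary sets of essential players is authorized, so $M$ and $M^*$ have the same port. By Proposition~\ref{prop:lehman}, $M=M^*$. Then $\rk(E)=|E|/2$ and $S(E)=0$. Since $\ms{G}$ is connected, $E$ is its whole vertex set.

(iv) \emph{Necessity.} Let $L_U$ be the subspace of $L$ supported in $U$. Its dimension is $|U|-S(U)=2\nu(U)$, which is even. Choose a basis $F$ of $M$ and let $N=E\setminus F$. Since $L_F=0$ and $\dim L=2|N|$, the space $L$ is the graph of a linear map from the coordinates in $N$ to those in $F$. Write this map in $2\times2$ blocks $H_{st}$, with $s\in F$ and $t\in N$. The kernel of the block submatrix on $F'\times N'$ is isomorphic to $L_{N'\cup(F\setminus F')}$, so it has even dimension. In particular, each block is zero or invertible.

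We now use a standard argument on chordless cycles, as in \cite{pendavingh10}. Join $s$ to $t$ when $H_{st}$ is invertible, and call the edge odd if $H_{st}$ is an odd element of $GL_2(\F_2)\cong S_3$. For a chordless cycle of this bipartite graph, the kernel of the corresponding block submatrix is isomorphic to the fixed space of the product of the blocks around the cycle, with every second block inverted. An odd element has a fixed space of dimension one. So every chordless cycle has an even number of odd edges. Chordless cycles span the cycle space, so the odd edges form a cut.

Exchange the coordinates $x$ and $z$ on all qubits on one side of this cut. Every block is now zero or lies in the cyclic group of order three, so the new space is invariant under $J_0$. Undoing the exchange shows that $L$ is invariant under some $J_D$. By (i), this proves (c).
\end{proof}

Equation~\eqref{eq:graph} is linear in $D$, so it can be tested in polynomial time. Regard the entries of $D$ as two colours on the vertices. The equation says that all degrees are odd, and that two distinct vertices have an odd number of common neighbours exactly when they are adjacent and of the same colour. We point out two cases.
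\begin{compactenum}[(i)]
\item Let $\ms{G}$ be bipartite with biadjacency matrix $P$. The diagonal blocks of Eq.~\eqref{eq:graph} read $PP^t=I$ and $P^tP=I$, and the other blocks are satisfied by giving the two sides different colours. So the graphs of \cite{sarvepalli12} are the only connected bipartite graphs that give perfect schemes.
\item The wheel with five spokes satisfies Eq.~\eqref{eq:graph}, with the hub in one colour and the rim in the other. It is not bipartite, and it gives the $((3,5))$ threshold scheme.
\end{compactenum}

Finally, it was shown in \cite{sarvepalli12} that graph states give no $((k,2k-1))$ threshold scheme with $k\geq4$. Theorem~\ref{th:main} yields the full list of qubit thresholds, mixed state schemes included.

\begin{corollary}
A perfect $((k,n))$ threshold qubit scheme exists if and only if $n=k$ is odd, or $(k,n)$ is $(3,4)$ or $(3,5)$.
\end{corollary}

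\begin{proof}
By Corollary~\ref{co:odd}, $k$ is odd. If $n>k$, discard all but $k+1$ shares. By Proposition~\ref{prop:lehman}, the matroid of the remaining scheme is $U_{k,k+2}$. Its code has $15$ nonzero words, of which $3(k+2)$ have weight $k+1$ and the rest have the odd weight $k+2$. Hence $k=3$, and the no-cloning theorem gives $n\leq5$. Conversely, the repetition code of even length $k+1$ gives $((k,k))$. The five-qubit code gives $((3,5))$ \cite{cleve99}, and discarding one share gives $((3,4))$.
\end{proof}

\section{Conclusion}

We have shown that perfect quantum secret sharing with one qubit per player realizes exactly the access structures of Hermitian self-orthogonal codes over $\F_4$. Encodings outside the graph state formalism give no further access structures at this share size, and a single matrix equation identifies the connected graphs that give perfect schemes. The proof uses the real structure of two-qubit Bell states, so it does not extend directly to qudits. The classification for shares of dimension three or more remains open.

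\begin{thebibliography}{99}

\bibitem{banica99}
T.~Banica.
\newblock Symmetries of a generic coaction.
\newblock {\em Math. Ann.}, 314:763--780, 1999.

\bibitem{brickell91}
E.~F. Brickell and D.~M. Davenport.
\newblock On the classification of ideal secret sharing schemes.
\newblock {\em J. Cryptology}, 4:123--134, 1991.

\bibitem{calderbank98}
A.~R. Calderbank, E.~M. Rains, P.~W. Shor, and N.~J.~A. Sloane.
\newblock Quantum error correction via codes over GF(4).
\newblock {\em IEEE Trans. Inform. Theory}, 44:1369--1387, 1998.

\bibitem{cleve99}
R.~Cleve, D.~Gottesman, and H.-K. Lo.
\newblock How to share a quantum secret.
\newblock {\em Phys. Rev. Lett.}, 83:648--651, 1999.

\bibitem{danielsen06}
L.~E. Danielsen and M.~G. Parker.
\newblock On the classification of all self-dual additive codes over GF(4) of length up to 12.
\newblock {\em J. Combin. Theory Ser. A}, 113:1351--1367, 2006.

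\bibitem{ganguly26}
S.~Ganguly.
\newblock Symplectic matroids, stabilizer codes, and quantum secret-sharing.
\newblock eprint: arXiv:2611.27300, 2026.

\bibitem{geelen00}
J.~F. Geelen, A.~M.~H. Gerards, and A.~Kapoor.
\newblock The excluded minors for GF(4)-representable matroids.
\newblock {\em J. Combin. Theory Ser. B}, 79:247--299, 2000.

\bibitem{gheorghiu12}
V.~Gheorghiu.
\newblock Generalized semiquantum secret-sharing schemes.
\newblock {\em Phys. Rev. A}, 85(052309), 2012.

\bibitem{gottesman00}
D.~Gottesman.
\newblock Theory of quantum secret sharing.
\newblock {\em Phys. Rev. A}, 61(042311), 2000.

\bibitem{harada11}
M.~Harada and A.~Munemasa.
\newblock Classification of quaternary Hermitian self-dual codes of length 20.
\newblock {\em IEEE Trans. Inform. Theory}, 57:3758--3762, 2011.

\bibitem{hein04}
M.~Hein, J.~Eisert, and H.~J. Briegel.
\newblock Multiparty entanglement in graph states.
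\newblock {\em Phys. Rev. A}, 69(062311), 2004.

\bibitem{hill97}
S.~Hill and W.~K. Wootters.
\newblock Entanglement of a pair of quantum bits.
\newblock {\em Phys. Rev. Lett.}, 78:5022--5025, 1997.

\bibitem{hillery99}
M.~Hillery, V.~Bu\v{z}ek, and A.~Berthiaume.
\newblock Quantum secret sharing.
\newblock {\em Phys. Rev. A}, 59:1829--1834, 1999.

\bibitem{huber17}
F.~Huber, O.~G\"uhne, and J.~Siewert.
\newblock Absolutely maximally entangled states of seven qubits do not exist.
\newblock {\em Phys. Rev. Lett.}, 118(200502), 2017.

\bibitem{imai05}
H.~Imai, J.~M\"uller-Quade, A.~C.~A. Nascimento, P.~Tuyls, and A.~Winter.
\newblock An information theoretical model for quantum secret sharing.
\newblock {\em Quantum Inf. Comput.}, 5:69--80, 2005.

\bibitem{javelle11}
J.~Javelle, M.~Mhalla, and S.~Perdrix.
\newblock New protocols and lower bound for quantum secret sharing with graph states.
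\newblock eprint: arXiv:1109.1487, 2011.

\bibitem{kalantari26}
M.~H. Kalantari and S.~Khazaei.
\newblock Four-entropic matroids are quaternary.
\newblock eprint: arXiv:2608.20553, 2026.

\bibitem{lehman64}
A.~Lehman.
\newblock A solution of the Shannon switching game.
\newblock {\em J. Soc. Indust. Appl. Math.}, 12:687--725, 1964.

\bibitem{liu25}
X.~Liu and S.~Shao.
\newblock Classification of small-size quantum secret sharing schemes using uniform states.
\newblock eprint: arXiv:2510.07753, 2025.

\bibitem{macwilliams78}
F.~J. MacWilliams, A.~M. Odlyzko, N.~J.~A. Sloane, and H.~N. Ward.
\newblock Self-dual codes over GF(4).
\newblock {\em J. Combin. Theory Ser. A}, 25:288--318, 1978.

\bibitem{marin12}
A.~Marin and D.~Markham.
\newblock On the equivalence between sharing quantum and classical secrets, and error correction.
\newblock eprint: arXiv:1205.4182, 2012.

\bibitem{markham08}
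D.~Markham and B.~C. Sanders.
\newblock Graph states for quantum secret sharing.
\newblock {\em Phys. Rev. A}, 78(042309), 2008.

\bibitem{matus12}
F.~Mat\'u\v{s}.
\newblock Polymatroids and polyquantoids.
\newblock eprint: arXiv:1210.7931, 2012.

\bibitem{oxley11}
J.~Oxley.
\newblock {\em Matroid Theory}.
\newblock Oxford University Press, second edition, 2011.

\bibitem{pendavingh10}
R.~A. Pendavingh and S.~H.~M. van Zwam.
\newblock Lifts of matroid representations over partial fields.
\newblock {\em J. Combin. Theory Ser. B}, 100:36--67, 2010.

\bibitem{rains99}
E.~M. Rains.
\newblock Quantum codes of minimum distance two.
\newblock {\em IEEE Trans. Inform. Theory}, 45:266--271, 1999.

\bibitem{sarvepalli12}
P.~Sarvepalli.
\newblock Non-threshold quantum secret sharing schemes in the graph state formalism.
\newblock {\em Phys. Rev. A}, 86(042303), 2012.

\bibitem{sarvepalli10}
P.~Sarvepalli and R.~Raussendorf.
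\newblock Matroids and quantum-secret-sharing schemes.
\newblock {\em Phys. Rev. A}, 81(052333), 2010.

\bibitem{song26}
X.~Song and R.~Cao.
\newblock Arithmetic of qudit dimensions governs erasure correction on the Fano plane and stabilizer-state entanglement.
\newblock eprint: arXiv:2610.18905, 2026.

\bibitem{tutte58}
W.~T. Tutte.
\newblock A homotopy theorem for matroids, I, II.
\newblock {\em Trans. Amer. Math. Soc.}, 88:144--174, 1958.

\bibitem{vandennest05}
M.~Van den Nest.
\newblock Local equivalence of stabilizer states and codes.
\newblock Ph.D. thesis, Katholieke Universiteit Leuven, 2005.

\bibitem{vandennest04}
M.~Van den Nest, J.~Dehaene, and B.~De Moor.
\newblock Graphical description of the action of local Clifford transformations on graph states.
\newblock {\em Phys. Rev. A}, 69(022316), 2004.

\end{thebibliography}

\end{document}
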